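\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of uniform Skoda integrability\\ for Calabi-Yau degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Yang Li's uniform Skoda estimate for polarised
Calabi-Yau degenerations. It uses linear projections and the connectedness of
the fibres, and needs no resolution of singularities.
\end{abstract}

\section{Introduction}

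A measure $d\mu$ on a compact K\"ahler manifold $(Y,\omega)$ obeys a
\emph{Skoda type inequality} with constants $\alpha,A>0$ when
\begin{equation}\label{Skoda}
\int_Y e^{-\alpha u}\,d\mu\leq A
\qquad\text{for all } u\in PSH(Y,\omega) \text{ with } \sup_Y u=0.
\end{equation}
The basic example is the following, which we shall need only for $Y=\CP^n$.

\begin{thm}\label{Tian}\cite{Tian}
For each compact K\"ahler manifold $(Y,\omega)$ of dimension $n$, there are
$\alpha,A>0$ such that (\ref{Skoda}) holds with $d\mu=\omega^n$.
\end{thm}

Li \cite{Li} showed that the constants survive a Calabi-Yau degeneration, once
the metric is suitably rescaled. His setting is as follows. Fix a smooth affine
complex curve $S$, a point $0\in S$ and a local coordinate $t$ centred there. Let
$\pi:X\to S\setminus\{0\}$ be a projective submersion whose fibres $X_t$ are
connected of dimension $n$, and let $L$ be an ample line bundle on $X$. Embed $X$
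in $\CP^N$ by a power of $L$, and let $\omega_X\in c_1(L)$ be the resulting
Fubini-Study metric. Suppose that $K_X$ is trivialised by a section
$\Omega=dt\wedge\Omega_t$. The \emph{rescaled metric} and the \emph{normalised
Calabi-Yau measure} on $X_t$ are
\[
\omega_t=\frac{\omega_X|_{X_t}}{|\log|t||},\qquad
d\mu_t=\frac{\Omega_t\wedge\overline{\Omega}_t}
{\int_{X_t}\Omega_t\wedge\overline{\Omega}_t}.
\]
The purpose of this paper is to give a simpler proof of

\begin{thm}[Uniform Skoda estimate, {\cite[Theorem 1.3]{Li}}]\label{main}
There exist $\alpha,A>0$ such that, for all $0<|t|\ll1$,
\[
\int_{X_t}e^{-\alpha u}\,d\mu_t\leq A
\qquad\text{for all } u\in PSH(X_t,\omega_t) \text{ with } \sup_{X_t}u=0.
\]
\end{thm}

The proof gives a little more: every $\alpha>0$ is allowed, with $A=e^{C\alpha}$,
as soon as $|\log|t||\geq C\alpha$. As in \cite{Li}, Ko\l odziej's estimate then
yields

\begin{thm}[Uniform $L^\infty$-estimate, {\cite[Theorem 1.4]{Li}}]\label{Linfty}
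The Calabi-Yau potentials $\phi_t$, defined by
\[
(\omega_t+\ddbar\phi_t)^n=\Big(\int_{X_t}\omega_t^n\Big)d\mu_t,
\qquad \sup_{X_t}\phi_t=0,
\]
are bounded independently of $t$ for $0<|t|\ll1$.
\end{thm}

Li passes to a semistable model and stratifies $X_t$. He carries bounds from one
component to the next by specially constructed test functions, and into the
deeper strata by convexity and induction. He then sums local Skoda estimates
against the explicit form of $d\mu_t$. We use none of these steps. Our observation
is that on a projective manifold of bounded degree, a quasi-plurisubharmonic
function stays close to \emph{boundedly many constants}, off a set of
exponentially small volume. Connectedness, used once, shows that these constants
are $O(|\log|t||)$. The result is a Skoda inequality for the unscaled metric with
$A$ a power of $1/|t|$, and taking a $|\log|t||$-th root makes it uniform.

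\begin{rmk}
Besides \cite{Li}, the closest work is that of Di Nezza, Guedj and Guenancia
\cite[Proposition B]{DGG}. They bound the Skoda integral on a projective variety
in terms of the degree and the $L^1$-norm of $u$; their uniform control of that
norm requires irreducible fibres. Cao \cite{Cao} proves a version of
Theorem \ref{main} for the background volume form, starting from Li's local
estimates. He also points out that those estimates hold in K\"ahler families,
whereas our method is projective.

Several of our devices are standard. The local Harnack inequality
(\ref{Harnack}) is also used in \cite{Li}. Summing a plurisubharmonic (psh)
function over the fibres of a finite map is classical (see \cite{Demailly}).
Summing only the $k$ largest values imitates a familiar fact of spectral theory:
the sum of the $k$ largest numbers $\log|\lambda_j|$, for the eigenvalues
$\lambda_j$ of a holomorphic matrix, is subharmonic (see \cite{Vesentini} for
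$k=1$).
\end{rmk}

\section{Uniform Skoda inequality}\label{general}

The Calabi-Yau condition plays no role in this section. Let $\mathbb{D}$ be a disc
around $0$, and let $\mathcal{X}\subset\CP^N\times\mathbb{D}$ be a subvariety whose
ideal is generated by finitely many homogeneous polynomials $F_i(Z_0,\ldots,Z_N)$
with coefficients holomorphic in $t\in\mathbb{D}$. We assume that over
$\mathbb{D}\setminus\{0\}$ it is a smooth family of connected manifolds $X_t$, of
dimension $n<N$ and degree $D$. Of the central fibre we ask only that
$\dim X_0\leq n$.

We write $\omega=\ddbar\log|Z|^2$ for the unscaled Fubini-Study form on $X_t$,
and $\Vol$ for the measure $\omega^n$. Its total mass does not depend on $t$.
Throughout, $t\neq0$ is small and
\[
\ell=|\log|t||\geq1.
\]
All constants are independent of $t$, of the point $x\in X_t$ and of the function
$u$, and $C$ may change from line to line.

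\subsection{Charts of polynomial size}

Let $B(x,s)$ be the set of points of $X_t$ at distance less than $s$ from $x$,
where the distance is the Fubini-Study angle in $\CP^N$.

\begin{lem}[Small charts]\label{charts}
There is $b>0$ with the following property. Put $r=|t|^b$. Each $x\in X_t$ is the
centre of a holomorphic chart $U_x\simeq\{w\in\C^n:|w|<3r\}$ with
\[
\{|w|<r/2\}\subset B(x,r),\qquad B(x,2r)\subset U_x,
\]
on which $\omega$ is uniformly equivalent to the Euclidean metric and has a
potential with values in $[0,1]$.
\end{lem}

\begin{proof}
The minors of size $N-n$ of the matrix $(\partial F_i/\partial Z_j)$ have no
common zero on $\mathcal{X}$ where $t\neq0$. By the Nullstellensatz, a power of $t$
lies locally in the ideal they generate. By compactness there is therefore $a>0$
such that, at a unit vector representing any $x\in X_t$, some $N-n$ of the
equations satisfy
\[
|d_ZF_{i_1}\wedge\cdots\wedge d_ZF_{i_{N-n}}|\geq|t|^a.
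\]
A unitary change of coordinates preserves this inequality and keeps the
coefficients bounded. So we may take affine coordinates
$z=(w,\zeta)\in\C^n\times\C^{N-n}$ in which $x=0$ and $T_xX_t=\{\zeta=0\}$. The
chosen equations form a polynomial map $F$ with
\[
F(0)=0,\qquad \partial_wF(0)=0,\qquad |\det\partial_\zeta F(0)|\geq|t|^a.
\]
Multiplying by $\partial_\zeta F(0)^{-1}$ turns $F=0$ into $\zeta=Q(w,\zeta)$,
where the polynomial $Q$ has bounded degree, has coefficients $O(|t|^{-a})$, and
vanishes to second order at $0$.

Take $b=a+1$. For $|w|,|\zeta|\leq3r$ we have $\|dQ\|\leq C|t|\leq1/4$. By the
contraction principle, the solutions in $\{|w|,|\zeta|<3r\}$ form the graph of a
holomorphic map $g$ on $\{|w|<3r\}$, with $g(0)=0$ and $\|dg\|\leq1$. The part of
$X_t$ in this region is a nonempty closed submanifold of the graph, of the same
dimension, so it is the whole graph. This is $U_x$. The assertions follow since
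$\omega=\ddbar\log(1+|z|^2)$ and the distance from $x$ to $z$ is $\arctan|z|$.
\end{proof}

From now on $B_x=B(x,r)$. The lemma gives
\begin{equation}\label{volume}
C^{-1}r^{2n}\leq\Vol(B_x)\leq Cr^{2n}.
\end{equation}
Let $u\in PSH(X_t,\omega)$ with $u\leq0$. Adding the local potential and applying
the mean value inequality on $U_y$, we get
$\int_{U_y}|u|\,\omega^n\leq Cr^{2n}(1+|u(y)|)$. Since $B_x\subset U_y$ for
$y\in B_x$, this gives the Harnack inequality
\begin{equation}\label{Harnack}
\frac{1}{\Vol(B_x)}\int_{B_x}|u|\,\omega^n\leq C(1+|u(y)|)
\qquad\text{for all } y\in B_x.
\end{equation}

\subsection{Concentration near finitely many values}

For $I\subset\{0,\ldots,N\}$ with $|I|=n+1$, write $Z_I=(Z_i)_{i\in I}$. After a
generic unitary change of coordinates, $X_0$ misses all the subspaces
$\{Z_I=0\}$, as they have codimension $n+1$. Hence $|Z_I|\leq|Z|\leq C|Z_I|$ on
$X_t$ for small $t$, and
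\[
p_I=[Z_I]:X_t\to\CP^n
\]
is a branched cover of degree $D$. Let $\theta$ be the Fubini-Study form of
$\CP^n$, so that $p_I^*\theta=\ddbar\log|Z_I|^2$.

In local coordinates on $X_t$, the density of $\omega^n$ is a dimensional constant
times $|Z\wedge\partial_1Z\wedge\cdots\wedge\partial_nZ|^2/|Z|^{2n+2}$. The same
formula with $Z_I$ in place of $Z$ gives $p_I^*\theta^n$. Expanding the numerator
in minors shows that $\omega^n=\sum_I(|Z_I|/|Z|)^{2n+2}\,p_I^*\theta^n$, and so
\begin{equation}\label{projections}
\omega^n\leq\sum_Ip_I^*\theta^n\leq C\omega^n.
\end{equation}

\begin{lem}[Concentration]\label{concentration}
There is $\beta>0$ with the following property. For each $u\in PSH(X_t,\omega)$
with $u\leq0$, there is a set $\Lambda\subset[0,\infty)$ of at most
$M=D\binom{N+1}{n+1}$ numbers such that
\[
\int_{X_t}e^{\beta\dist(|u|,\Lambda)}\,\omega^n\leq C,\qquad
\max\Lambda\leq C\Big(1+\int_{X_t}|u|\,\omega^n\Big).
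\]
\end{lem}

\begin{proof}
Fix $I$ and put $v=u+\log(|Z|^2/|Z_I|^2)-C$, with the constant chosen so that
$v\leq u$. Then $v$ is $p_I^*\theta$-psh and $|v-u|\leq C$. Over a point of $\CP^n$
outside the branch locus, list the values of $v$ on the fibre as
$0\geq v_1\geq\cdots\geq v_D$, and set
\[
\sigma_k=v_1+\cdots+v_k,\qquad m_k=\sup\sigma_k,\qquad \sigma_0=m_0=0.
\]
Locally $\sigma_k$ is the maximum, over all choices of $k$ sheets, of the sum of
$v$ on those sheets. It is therefore $k\theta$-psh, and being bounded above it
extends across the branch locus. Thus $\sigma_k\in PSH(\CP^n,D\theta)$, and
Theorem \ref{Tian} provides $\beta=\beta(n,D)>0$ with
\[
\int_{\CP^n}e^{2\beta(m_k-\sigma_k)}\,\theta^n\leq C.
\]
Put $\lambda_k=m_{k-1}-m_k$ and $\Lambda_I=\{\lambda_1,\ldots,\lambda_D\}$. Almost
everywhere $|v_k|=\sigma_{k-1}-\sigma_k$, whence
\[
\big||v_k|-\lambda_k\big|\leq(m_k-\sigma_k)+(m_{k-1}-\sigma_{k-1}).
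\]
By the Cauchy-Schwarz inequality,
\[
\int_{X_t}e^{\beta\dist(|v|,\Lambda_I)}\,p_I^*\theta^n
\leq\sum_{k=1}^D\int_{\CP^n}e^{\beta||v_k|-\lambda_k|}\,\theta^n\leq C.
\]
Moreover $0=m_0\geq m_1\geq\cdots\geq m_D$, so
\[
0\leq\lambda_k\leq|m_D|\leq C\int_{\CP^n}|\sigma_D|\,\theta^n
=C\int_{X_t}|v|\,p_I^*\theta^n.
\]
Take $\Lambda=\bigcup_I\Lambda_I$. Both claims follow from (\ref{projections}) and
$|v-u|\leq C$.
\end{proof}

\subsection{Global $L^1$ estimate}

\begin{prop}[Logarithmic $L^1$-bound]\label{L1}
If $u\in PSH(X_t,\omega)$ and $\sup_{X_t}u=0$, then
$\int_{X_t}|u|\,\omega^n\leq C\ell$.
\end{prop}

\begin{proof}
Consider the local average
\[
f(x)=\frac{1}{\Vol(B_x)}\int_{B_x}|u|\,\omega^n.
\]
It is continuous by dominated convergence, because the points at distance exactly
$r$ from $x$ form a proper real analytic subset of $X_t$, hence a null set.

Take $\Lambda$ from Lemma \ref{concentration}, and let $K=(2nb+1)/\beta$. For every
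$x$, that lemma and (\ref{volume}) give
\[
\Vol\{\dist(|u|,\Lambda)>K\ell\}\leq Ce^{-\beta K\ell}=C|t|\,r^{2n}
<\tfrac12\Vol(B_x).
\]
On the other hand, $|u|\leq2f(x)$ on at least half of $B_x$. So there are
$y\in B_x$ and $\lambda\in\Lambda$ with $|u(y)|\leq2f(x)$ and
$\big||u(y)|-\lambda\big|\leq K\ell$. Together with (\ref{Harnack}), this shows
\[
\lambda\leq2f(x)+K\ell,\qquad f(x)\leq C(1+\lambda+K\ell).
\]
Hence $|\log(f(x)+\ell)-\log(\lambda+\ell)|\leq C$.

The continuous function $\log(f+\ell)$ thus takes its values in a union of at most
$M$ intervals of bounded length. Since $X_t$ is connected, its oscillation is
bounded. At a maximum point of $u$ we have $f\leq C$ by (\ref{Harnack}), so
$f\leq C\ell$ everywhere. Finally, Fubini's theorem gives
\[
\int_{X_t}|u(y)|\Vol(B_y)\,\omega^n(y)=\int_{X_t}f(x)\Vol(B_x)\,\omega^n(x),
\]
and we conclude by (\ref{volume}).
\end{proof}

\begin{rmk}
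On the conics $Z_0Z_1=tZ_2^2$, take $u=\log(|Z_0|^2/|Z|^2)$. Then $|u|$ concentrates
near $0$ on one half of the curve and near $2\ell$ on the other. So $\Lambda$ may
need several elements, and the order $\ell$ in Proposition \ref{L1} is sharp.
\end{rmk}

\subsection{Uniform global Skoda estimate}

\begin{thm}[Measures of polynomial density]\label{polynomial}
Let $d\mu_t$ be measures on $X_t$ of mass at most $1$, with
$d\mu_t\leq|t|^{-\kappa}\omega^n$ for a fixed $\kappa$. Then for
$0<\alpha\leq\beta\ell$,
\[
\int_{X_t}e^{-\alpha u}\,d\mu_t\leq e^{C\alpha}
\qquad\text{for all } u\in PSH(X_t,\omega/\ell) \text{ with } \sup_{X_t}u=0,
\]
where $C$ is also independent of $\alpha$.
\end{thm}

\begin{proof}
Apply Lemma \ref{concentration} and Proposition \ref{L1} to
$\psi=\ell u\in PSH(X_t,\omega)$. They give $\max\Lambda\leq C\ell$. Since
$|\psi|\leq\max\Lambda+\dist(|\psi|,\Lambda)$,
\[
\int_{X_t}e^{-\beta\psi}\,d\mu_t
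\leq e^{\kappa\ell}\,e^{\beta\max\Lambda}
\int_{X_t}e^{\beta\dist(|\psi|,\Lambda)}\,\omega^n\leq e^{C\ell}.
\]
As $\alpha/(\beta\ell)\leq1$, H\"older's inequality yields
\[
\int_{X_t}e^{-\alpha u}\,d\mu_t
\leq\Big(\int_{X_t}e^{-\beta\psi}\,d\mu_t\Big)^{\alpha/(\beta\ell)}
\leq e^{C\alpha/\beta}.\qedhere
\]
\end{proof}

\begin{rmk}
This also covers Li's estimate on semistable models \cite[Theorem 2.9]{Li}. Over a
smaller disc, such a projective model has the form considered here, and any
K\"ahler form on it is at most $C\omega$ along the fibres. His measures have bounded
mass. They are at most $C|t|^{-2}\omega^n$, because $|t|\leq C|z_1\cdots z_p|$ in a
chart where $t=z_0\cdots z_p$.
\end{rmk}

\section{Application to Calabi-Yau degeneration}

We return to the family of the Introduction. As $\pi$ is proper, the embedding
$X\to\CP^N$ and $\pi$ together realise $X$ as a closed subvariety of
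$\CP^N\times(S\setminus\{0\})$. Let $\mathcal{X}$ be its Zariski closure in
$\CP^N\times S$. This is irreducible of dimension $n+1$, so $\dim X_0\leq n$. Its
ideal is generated by finitely many homogeneous polynomials with coefficients
regular on $S$. Over a small coordinate disc we are therefore in the situation of
Section \ref{general}, with $\omega_t=c\,\omega/\ell$ for a fixed constant $c>0$.

\subsection{Calabi-Yau measure}

In the chart $U_x$ of Lemma \ref{charts}, the form $\Omega_t$ is a holomorphic
multiple of $dw_1\wedge\cdots\wedge dw_n$. Thus $d\mu_t$ is $|h|^2$ times Lebesgue
measure, for some holomorphic function $h$. Since $\mu_t(U_x)\leq1$, the mean value
inequality gives $|h(x)|^2\leq Cr^{-2n}$. The point $x$ being arbitrary,
\begin{equation}\label{density}
d\mu_t\leq Cr^{-2n}\omega^n\leq|t|^{-2nb-1}\omega^n.
\end{equation}

\subsection{Uniform Skoda estimate}

\begin{proof}[Proof of Theorem \ref{main}]
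By (\ref{density}), the probability measures $d\mu_t$ satisfy the hypothesis of
Theorem \ref{polynomial}. If $u\in PSH(X_t,\omega_t)$ and $\sup u=0$, apply that
theorem to $u/c\in PSH(X_t,\omega/\ell)$ with exponent $c\alpha$. It gives
$\int_{X_t}e^{-\alpha u}\,d\mu_t\leq e^{C\alpha}$ whenever
$0<c\alpha\leq\beta\ell$. In particular $\alpha=\beta/c$ works for all small $t$.
\end{proof}

\subsection{Uniform $L^\infty$-estimate}

The last step is the same as in \cite{Li}. It rests on Ko\l odziej's estimate
\cite{Kolodziej}, in the following quantitative form.

\begin{thm}\cite[Theorem A, with $f=1$]{DGG}
Let $d\mu$ be a probability measure satisfying (\ref{Skoda}) on a compact K\"ahler
manifold $(Y,\omega)$ of dimension $n$. If a K\"ahler potential $\phi$ with
$\sup_Y\phi=0$ solves $(\omega+\ddbar\phi)^n=(\int_Y\omega^n)\,d\mu$, then
$\|\phi\|_{L^\infty}$ is bounded in terms of $n$, $\alpha$ and $A$ alone.
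\end{thm}

By Theorem \ref{main} this applies to $(X_t,\omega_t,d\mu_t)$ with the same
$\alpha$ and $A$ for all small $t$, which proves Theorem \ref{Linfty}.

\end{document}
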